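\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\title[The average least character nonresidue: a short proof]{A short proof of the Martin--Pollack theorem on the average least character nonresidue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\begin{abstract}
Let $n_\chi$ be the first positive integer at which a nonprincipal Dirichlet character $\chi$ takes a value other than $0$ and $1$. Martin and Pollack proved that the mean of $n_\chi$ over the nonprincipal characters modulo $q$ is within $O((\log\log q)^3/\log q)$ of the smallest prime coprime to $q$. Their argument rests on a zero-density estimate, a bound of Burgess type, and the Baker--Harman theorem on shifted primes. We give a short proof that uses none of these. Beyond classical prime-counting estimates it needs one application of the Bombieri--Vinogradov theorem, and even that can be dropped if an error of $o(1)$ is enough. We also show that the exponent $3$ can be lowered to $2$, but not below $1$.
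\end{abstract}
\maketitle

\section{Introduction}

The least nonresidue of a nonprincipal Dirichlet character $\chi$ modulo $q$ is
\[
n_\chi=\min\{n\ge1\colon \chi(n)\notin\{0,1\}\}.
\]
The generalized Riemann hypothesis implies that $n_\chi\ll(\log q)^2$ (Ankeny~\cite{ankeny}, Bach~\cite{bach}), while Norton~\cite{norton} obtained $n_\chi\ll_\epsilon q^{1/(4\sqrt e)+\epsilon}$ unconditionally by Burgess's method. Typical values are much smaller. Erd\H{o}s~\cite{erdos} found that the least quadratic nonresidue modulo a prime has a finite mean value, and Martin and Pollack~\cite{MP} took up the corresponding question for the full family of characters to one modulus. Put
\[
A(q)=\frac1{\phi(q)-1}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}n_\chi,
\]
and write $\ell(q)$ for the smallest prime coprime to $q$. No $n_\chi$ can be smaller than $\ell(q)$, and their main theorem \cite[Theorem 1.1]{MP} says that this trivial bound is nearly attained on average.

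\begin{thm}[Martin--Pollack]\label{thm:main}
Uniformly for $q\ge3$,
\[
A(q)=\ell(q)+O\bigg(\frac{(\log\log q)^3}{\log q}\bigg).
\]
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. That proof is contained entirely in Section~\ref{sec:main}. The other two sections are supplements. In Section~\ref{sec:avg} we shorten the passage from the theorem to the average over all moduli \cite[Corollary 1.2]{MP}. (The results of \cite{MP} on cubic fields are independent of these, and we do not discuss them.)

\begin{cor}[Martin--Pollack]\label{cor:avg}
As $x\to\infty$, the mean of $n_\chi$ over all nonprincipal characters to all moduli $q\le x$ tends to
\[
\Delta=\sum_{\ell}\frac{\ell^2}{\prod_{p\le\ell}(p+1)},
\]
where $\ell$ and $p$ denote primes.
\end{cor}

In Section~\ref{sec:error} we locate the worst-case error to within a factor of $\log\log q$.

\begin{thm}\label{thm:error}
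The difference $A(q)-\ell(q)$ is $\ll(\log\log q)^2/\log q$ for all $q\ge3$, and it is $\gg(\log\log q)/\log q$ for infinitely many $q$.
\end{thm}

The original proof of Theorem~\ref{thm:main} quotes four substantial results. Montgomery's link between nonresidues and zeros of $L$-functions~\cite{montgomery} and Jutila's zero-density estimate~\cite{jutila} show that large values of $n_\chi$ are rare. Norton's bound limits their size. The small values are handled with the theorem of Baker and Harman~\cite{BH} that $p-1$ often has a prime factor exceeding $p^{0.677}$. The use of zeros follows Burthe~\cite{burthe}, who averaged $\max_\chi n_\chi$ over $q$; in that problem Bellotti~\cite{bellotti} has recently replaced zero-density estimates by the large sieve. A fixed zero-free half-plane for Dirichlet $L$-functions (compare the recent preprint~\cite{openai}) could stand in for the results of Jutila and Norton, but that is a much deeper input, and the small values would still have to be treated.

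We make two changes. First, we express $A(q)$ in terms of the orders of the subgroups of $(\Z/q\Z)^\times$ generated by small primes, and bound every one of these orders by counting products of primes. This removes the theorems of Montgomery, Jutila and Norton, and no character sum estimate takes their place. Second, instead of looking for shifted primes with a large prime factor, we estimate the sum $\sum_{p\le x}\log\gcd(p-1,f)$ in two ways, where $f$ is the order of $\ell(q)$ modulo $q$. This reduces the input about primes from the Baker--Harman theorem to the Bombieri--Vinogradov theorem, which is one of its ingredients.

Several of the ideas are borrowed. From \cite{MP} we keep the count of characters trivial on a subgroup, the use of products of powers of a few small primes (range (ii) in Lemma~\ref{lem:reduce}), the bound $f>\log q/\log\ell(q)$, and the observation that $f$ must be large when nearly all small primes divide $q$ (their Lemma 2.7). Bounding a subgroup from below by the friable numbers it contains goes back to I.~M.~Vinogradov; see also Konyagin and Pomerance~\cite{KP}. The argument that few primes give a small multiplicative order is classical (see Hooley~\cite{hooley}) and also appears in \cite{MP}. The use of \eqref{eq:goldfeld} to study the factors of $p-1$ is due to Goldfeld~\cite{goldfeld}.

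\subsection*{Notation}
Throughout, $\ell$, $p$ and $r$ are primes, and sums over $y$ run over integers. The functions $\Lambda$, $\mu$, $\phi$ and $\tau$ have their usual meanings, and $\pi(x;d,1)$ counts the primes $p\le x$ with $d\mid p-1$. Implied constants are absolute unless a subscript indicates otherwise. We use freely the prime number theorem and the elementary estimates $\phi(q)\gg q/\log\log q$ (for large $q$) and $\sum_{d\le D}\Lambda(d)/\phi(d)=\log D+O(1)$.

\section{The average over the characters to a single modulus}\label{sec:main}

The one further result that we take from the literature is the following weak form of the Bombieri--Vinogradov theorem (see \cite[Chapter 28]{davenport}).

\begin{prop}\label{prop:BV}
Fix $0<\theta<\frac12$. For $x\ge2$,
\[
\sum_{d\le x^\theta}\bigg|\pi(x;d,1)-\frac{\Li(x)}{\phi(d)}\bigg|\ll_\theta\frac{x}{(\log x)^2}.
\]
\end{prop}

Since $\Lambda(d)\le\log x$ in this range, it follows that as $x\to\infty$,
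\begin{equation}\label{eq:goldfeld}
\sum_{d\le x^\theta}\Lambda(d)\pi(x;d,1)=\Li(x)\sum_{d\le x^\theta}\frac{\Lambda(d)}{\phi(d)}+O_\theta\bigg(\frac x{\log x}\bigg)=(\theta+o(1))x.
\end{equation}

It suffices to prove Theorem~\ref{thm:main} for large $q$, and we assume throughout this section that $q$ is large. Put $L=\log q$. Let $\ell_1<\ell_2<\cdots$ be the primes coprime to $q$, so that $\ell_1=\ell(q)$, and let $f$ be the order of $\ell_1$ modulo $q$. As $q$ has fewer than $2L$ prime factors,
\begin{equation}\label{eq:primes}
\#\{p\le z\colon p\nmid q\}\ge\pi(z)-2L\gg\frac z{\log z}\qquad(z\ge L^2).
\end{equation}
In particular, $\ell_4\le L^2$.

Let $H(y)$ be the subgroup of $(\Z/q\Z)^\times$ generated by the primes $\ell_i\le y$, and let $h(y)$ be its order. Our lower bounds for $h(y)$ come from the fact that distinct integers in $[1,q]$ are distinct modulo $q$. The first of them says that $H(y)$ is the whole group a little before $y$ reaches $q$.

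\begin{lem}\label{lem:generate}
If $y\ge q/L^3$, then $h(y)=\phi(q)$.
\end{lem}

\begin{proof}
An integer in $[1,q]$ that is coprime to $q$ and lies outside $H(y)$ has a prime factor $p>y$, and so has the form $mp$ with $m<L^3$. The number of such integers is at most
\[
\sum_{m<L^3}\pi(q/m)\ll\sum_{m<L^3}\frac q{mL}\ll\frac{q\log L}{L}.
\]
Since $\phi(q)\gg q/\log L$, this number is less than $\phi(q)/2$. A subgroup containing more than half of a finite group is the whole group.
\end{proof}

Counting of the same kind disposes of everything except the first few primes $\ell_i$.

\begin{lem}\label{lem:reduce}
We have $0\le A(q)-\ell(q)\le \ell_4/f+O(1/L)$.
\end{lem}

\begin{proof}
A nonprincipal character $\chi$ has $n_\chi>y$ exactly when it is trivial on $H(y)$. The characters trivial on $H(y)$ are those of the quotient group, so $\phi(q)/h(y)-1$ of them are nonprincipal. Now $n_\chi-\ell_1$ is the number of integers $y$ with $\ell_1\le y<n_\chi$. Averaging over $\chi$ and applying Lemma~\ref{lem:generate}, we obtain
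\begin{equation}\label{eq:identity}
0\le A(q)-\ell_1=\sum_{y\ge\ell_1}\frac{\phi(q)/h(y)-1}{\phi(q)-1}\le\sum_{\ell_1\le y<q/L^3}\frac1{h(y)}.
\end{equation}
We divide the last sum into three ranges.

(i) If $\ell_1\le y<\ell_4$, then $H(y)$ contains $\ell_1$, so $h(y)\ge f$. These terms contribute at most $\ell_4/f$.

(ii) If $\ell_4\le y<L^2$, then $H(y)$ contains the integers $\ell_1^{a_1}\ell_2^{a_2}\ell_3^{a_3}\ell_4^{a_4}$ with $0\le a_i\le L/(8\log L)$. They lie in $[1,q]$ because each $\ell_i\le L^2$. Hence $h(y)\ge(L/(8\log L))^4$, and these terms contribute $\ll(\log L)^4/L^2\ll1/L$.

(iii) If $L^2\le y<q/L^3$, put $z=\min(y,\sqrt q)$. Every product $\ell_i\ell_j$ with $\ell_i,\ell_j\le z$ lies in $H(y)$ and in $[1,q]$, so \eqref{eq:primes} gives $h(y)\gg(z/\log z)^2$. These terms contribute
\[
\ll\sum_{L^2\le y<q/L^3}\bigg(\frac{(\log y)^2}{y^2}+\frac{L^2}q\bigg)\ll\frac1L.\qedhere
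\]
\end{proof}

It remains to compare $\ell_4$ with $f$.

\begin{lem}\label{lem:order}
We have $\ell_4\ll(\log 2f)^{5/2}$.
\end{lem}

\begin{proof}
Put $x=\ell_4$. We may suppose that $x$ is large; the terms $o(1)$ below tend to zero as $x\to\infty$, uniformly in $q$. Write $g_p=\gcd(p-1,f)$. All but four of the primes $p\le x$ divide $q$. Each of these divides both $\ell_1^f-1$ and $\ell_1^{p-1}-1$, and therefore divides $\ell_1^{g_p}-1$. The positive integer $\prod_{1\le j\le x^{0.45}}(\ell_1^j-1)$ is at most $x^{x^{0.9}}$, so it has $O(x^{0.9}\log x)$ prime factors. Consequently
\begin{equation}\label{eq:smallgcd}
\#\{p\le x\colon g_p\le x^{0.45}\}\ll x^{0.9}\log x,
\end{equation}
and the remaining primes give
\[
\sum_{p\le x}\log g_p\ge(0.45+o(1))x.
\]

For an upper bound we expand $\log g_p=\sum_{d\mid g_p}\Lambda(d)$. Using \eqref{eq:goldfeld} for $d\le x^{0.4}$, and the trivial estimate $\pi(x;d,1)\le x/d\le x^{0.6}$ for larger $d$, we find that
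\[
\sum_{p\le x}\log g_p=\sum_{d\mid f}\Lambda(d)\pi(x;d,1)\le(0.4+o(1))x+x^{0.6}\log f.
\]
Comparing the two bounds gives $\log f\gg x^{0.4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce}, we need only bound $\ell_4/f$. If $f\ge L^3$, this ratio is at most $1/L$. If $f<L^3$, then $\ell_4\ll(\log L)^{5/2}$ by Lemma~\ref{lem:order}. Moreover $q\mid\ell_1^f-1$ forces $f\log\ell_1>L$, and so
\begin{equation}\label{eq:last}
\frac{\ell_4}f\le\frac{\ell_4\log\ell_4}L\ll\frac{(\log L)^3}L.
\end{equation}
Since $L=\log q$, this proves the theorem.
\end{proof}

\begin{rmk}
Without Proposition~\ref{prop:BV} one still gets $A(q)=\ell(q)+O_\epsilon((\log q)^{-1+\epsilon})$. Indeed, in the notation of Lemma~\ref{lem:order}, a prime $p\le x$ with $p\mid q$ and $g_p=d$ is congruent to $1$ modulo $d$ and divides $\ell_1^d-1$. There are at most $\min(x/d,2d\log x)\le\sqrt{2x\log x}$ such primes. Summing over $d\mid f$ gives $\pi(x)-4\le\tau(f)\sqrt{2x\log x}$, whence $\ell_4\ll\tau(f)^3\ll_\epsilon f^{\epsilon}$ for every $\epsilon>0$. This can be used in place of Lemma~\ref{lem:order}. The resulting proof that $A(q)=\ell(q)+o(1)$ needs nothing about primes beyond the estimates of Chebyshev and Mertens.
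\end{rmk}

\section{The average over all moduli}\label{sec:avg}

For Corollary~\ref{cor:avg} the elementary estimate in the preceding remark is enough. We also need the mean value of $\phi$ on the multiples of a fixed integer, with no uniformity in that integer.

\begin{lem}\label{lem:phi}
For each squarefree positive integer $m$,
\[
\lim_{x\to\infty}\frac1{x^2}\sum_{\substack{q\le x\\ m\mid q}}\phi(q)=\frac3{\pi^2}\prod_{p\mid m}\frac1{p+1}.
\]
\end{lem}

\begin{proof}
Inserting $\phi(q)=q\sum_{d\mid q}\mu(d)/d$ and summing first over $q$ turns the sum into
\[
\sum_{d\le x}\frac{\mu(d)}d\bigg(\frac{x^2}{2\operatorname{lcm}(d,m)}+O(x)\bigg)=\frac{x^2}{2m}\sum_{d=1}^\infty\frac{\mu(d)\gcd(d,m)}{d^2}+O(x\log x).
\]
The series equals $\prod_{p\mid m}(1-1/p)\prod_{p\nmid m}(1-1/p^2)=6\pi^{-2}\prod_{p\mid m}p/(p+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:avg}]
Let $m_\ell=\prod_{p<\ell}p$. The condition $\ell(q)=\ell$ means that $q$ is divisible by $m_\ell$ but not by $\ell m_\ell$. Two applications of Lemma~\ref{lem:phi} therefore give
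\[
\frac1{x^2}\sum_{\substack{q\le x\\ \ell(q)=\ell}}\phi(q)\ell(q)\longrightarrow\frac3{\pi^2}\cdot\frac{\ell^2}{\prod_{p\le\ell}(p+1)}\qquad(x\to\infty).
\]
The left side never exceeds $\ell/m_\ell$, and $\sum_\ell\ell/m_\ell$ converges by Chebyshev's estimate. By dominated convergence, $\sum_{q\le x}\phi(q)\ell(q)\sim3\Delta x^2/\pi^2$. Since $(\phi(q)-1)A(q)\sim\phi(q)\ell(q)$ as $q\to\infty$, the sum of $n_\chi$ over the characters in question is also asymptotic to $3\Delta x^2/\pi^2$. The number of these characters is asymptotic to $3x^2/\pi^2$, by Lemma~\ref{lem:phi} with $m=1$.
\end{proof}

\section{The size of the error term}\label{sec:error}

We return to the notation of Section~\ref{sec:main}. To sharpen Lemma~\ref{lem:order} we combine \eqref{eq:goldfeld} with the Brun--Titchmarsh inequality, as Goldfeld~\cite{goldfeld} and Motohashi~\cite{motohashi} did in their work on shifted primes. The form we use is due to Montgomery and Vaughan \cite[Theorem 2]{MV}.

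\begin{prop}\label{prop:BT}
If $1\le d<x$, then $\displaystyle\pi(x;d,1)\le\frac{2x}{\phi(d)\log(x/d)}$.
\end{prop}

\begin{lem}\label{lem:order2}
We have $\ell_4\ll(\log2f)^{9/5}$.
\end{lem}

\begin{proof}
Again we may suppose that $x=\ell_4$ is large. Put $D=x^{5/9}$. Using \eqref{eq:goldfeld} for $d\le x^{0.49}$ and Proposition~\ref{prop:BT} for the other $d$, we get
\[
\sum_{d\le D}\Lambda(d)\pi(x;d,1)\le\big(0.49+\tfrac92(\tfrac59-0.49)+o(1)\big)x=(0.785+o(1))x.
\]
The same sum over all $d$ equals $\sum_{p\le x}\log(p-1)=(1+o(1))x$. The prime powers $d=r^k>D$ with $k\ge2$ contribute $o(x)$, because $\pi(x;d,1)\le x/d$ and $\sum_r\sum_{k\ge2}r^{-k}\log r$ converges. Hence
\[
\sum_{r>D}\pi(x;r,1)\log r\ge\frac x5.
\]
If $r>D$ divides $p-1$ but not $f$, where $p\le x$, then $g_p\le(p-1)/r<x^{4/9}<x^{0.45}$. Each $p$ has at most one such $r$, since $D>\sqrt x$. By \eqref{eq:smallgcd}, the primes $r\nmid f$ therefore contribute $o(x)$ to the last sum. The primes $r\mid f$ contribute at most $(x/D)\log f$. Thus $\log f\gg D$.
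\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
For the upper bound, repeat the proof of Theorem~\ref{thm:main} with Lemma~\ref{lem:order2} in place of Lemma~\ref{lem:order}. In \eqref{eq:last} we now have $\ell_4\log\ell_4\ll(\log L)^2$.

For the lower bound, let $n$ be a large integer. For each prime $r\le n$ take the largest power of $r$ not exceeding $n^4$, and let $F$ be the product of these powers. Then $\log F\le4\pi(n)\log n\ll n$. Put $q=2^F-1$, so that $\ell_1=2$ and $f=F$. We have $h(y)=F$ for $2\le y<\ell_2$, and $\phi(q)\ge2F$. The equality in \eqref{eq:identity}, whose terms are nonnegative, gives
\begin{equation}\label{eq:lower}
A(q)-\ell(q)\ge\frac{\ell_2-2}{2F}\gg\frac{\ell_2}{\log q}.
\end{equation}
Every odd prime $p\le n$ has $p-1\mid F$ and so divides $q$. Therefore $\ell_2>n\gg\log F\gg\log\log q$, and letting $n\to\infty$ produces infinitely many $q$ of the required kind.
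\end{proof}

\begin{rmk}
The same moduli suggest why some information on shifted primes survives in our proof. For them, Theorem~\ref{thm:main} and \eqref{eq:lower} imply that $\ell_2\ll n^3$. The order of $2$ modulo $\ell_2$ is then less than $n^4$ and does not divide $F$, so it has a prime factor exceeding $n$. Thus Theorem~\ref{thm:main}, with its stated error term, itself implies that for infinitely many primes $p$ the order of $2$ modulo $p$, and hence $p-1$, has a prime factor $\gg p^{1/3}$.
\end{rmk}

\end{document}
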